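\documentclass[12pt]{amsart}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}
\usepackage{amssymb}
\calclayout

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\NN{{\mathcal N}}
\def\VV{{\mathcal V}}
\def\LL{{\mathcal L}}
\def\lie#1{\mathfrak{#1}}
\def\lieg{\lie g}
\def\lieh{\lie h}
\def\liea{\lie a}
\def\inv{^{-1}}
\def\phi{\varphi}
\def\ad{{\rm ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\def\quot#1#2{#1/\!\! /#2}
\def\pair#1#2{\langle #1,#2\rangle}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
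\newtheorem{conjecture}[subsection]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{example}[subsection]{Example}

\title{Recovering a group from its null cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G\subset\GL(V)$ be a connected semisimple complex group and let $\NN$ be the set of unstable vectors of $V$. Suppose that every root of $G$ is a weight of $V$, or that $V$ has an irreducible summand of sufficiently large highest weight. We show that the normalizer of $G$ is a Levi subgroup of the group of all linear maps preserving the set $\NN$. If $V^G=(0)$, the singularity of the reduced variety $\NN$ at the origin determines $(V,G)$ among all representations of connected reductive groups without trivial summands. For such modules of simply laced adjoint groups, every linear map preserving $\NN$ normalizes $G$. We also answer a question of Schwarz on the stabilizers of the other fibers of the quotient map.
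\end{abstract}

\maketitle

\section{Introduction}

We work over $\C$. Let $G\subset\GL(V)$ be a nontrivial connected semisimple group, where $\dim V<\infty$. Set $R=\C[V]$, let $\pi\colon V\to\quot VG$ be the quotient map and let $\NN=\NN_G=\{v\mid 0\in\overline{Gv}\}$ be the null cone, \emph{with its reduced structure}. Let $H=\{h\in\GL(V)\mid h\NN=\NN\}$ and let $H_u$ be the unipotent radical of $H$. The group $H$ contains the normalizer $N(G)$ of $G$ in $\GL(V)$. The identity component of $N(G)$ is the reductive group $GC$, where $C=\GL(V)^G$. We call $V$ \emph{rich\/} if one of the following holds.
\begin{itemize}
\item[(R1)] Every root of $G$ is a weight of $V$.
\item[(R2)] There is an irreducible submodule $W_0\subset V$ whose weight polytope contains the ball of radius $r(G)$ about $0$.
\end{itemize}
The constant $r(G)$ depends only on the root system (Proposition \ref{prop:R2}). Both conditions persist when arbitrary summands are added to $V$. If $G$ is simply laced and adjoint, for example a product of groups $\PGL_k$, then every faithful module satisfies (R1). If $G$ is simple, then all but finitely many irreducible modules satisfy (R2).

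Let $V$ be rich. We show that $H=N(G)\ltimes H_u$, and that every connected reductive group with null cone $\NN$ is conjugate to $G$ (Theorem \ref{thm:equal}). Thus, up to trivial summands, the abstract singularity $(\NN,0)$ determines $V$, $G$ and the ring of invariants (Corollary \ref{cor:germ}). Often $H_u$ is trivial (Theorem \ref{thm:radical}). Finally, let $V$ be any irreducible module, rich or not. Schwarz \cite[\S 5]{Sch08} asked for an example in which the stabilizer of a fiber $F\neq\NN$ of $\pi$ has larger dimension than the group fixing all invariants. We show that there is none (Theorem \ref{thm:fiber}).

Schwarz \cite[Theorem 3.6]{Sch08} found the connected Levi subgroup of the group preserving the ideal $R^G_+R$, for any reductive $G$. His proof recovers the invariants as minimal generators of this ideal. It applies to the set $\NN$ when the ideal is radical, which is seldom the case \cite{KS14}. The group $H$ was computed by Botta, Pierce and Watkins \cite{BPW83} for $V=\lie{sl}_k$, by Schwarz for adjoint representations, and by Makam and Wigderson \cite{MW21} for the left-right action on tuples of matrices. For irreducible $V$ one can search for $H$ in Dynkin's lists of irreducible subgroups \cite{Dyn52}; see \cite{BGL14, Sch12} for this method in related problems. Our proofs use no such lists, and the main interest is in reducible $V$. We recover the flag variety of $G$ from the birational geometry of one component of $\NN$. We do not determine $H$ for modules which are not rich; see Conjecture \ref{conj}.

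\section{Components of the null cone}\label{sec:components}

In this section $V$ need not be faithful. Fix a maximal torus $T$ and a Borel subgroup $B\supset T$, and set $n=\dim G/B$. The letter $w$ denotes an element of the Weyl group, of length $\ell(w)\leq n$. Let $\liea$ be the real span of the cocharacters of $T$. We identify $\liea$ with its dual by the Killing form, and $\liea^+$ denotes the open dominant chamber. For a $G$-module $W$ with weight spaces $W(\mu)$ and for $\lambda\in\liea$, set
$$
W_\lambda=\bigoplus_{\pair\mu\lambda>0}W(\mu).
$$
The weights of a module sum to zero, so $W_\lambda$ contains no nonzero submodule.

For $\lambda\in\liea^+$ the space $V_\lambda$ is $B$-stable. Let $X_\lambda=G\times^BV_\lambda$. It is the total space of a subbundle $\VV$ of the trivial bundle $G/B\times V$. We have the projection $q\colon X_\lambda\to G/B$ and the proper map $p\colon X_\lambda\to Z_\lambda:=GV_\lambda$; compare \cite{Hes79}. There are finitely many distinct spaces $V_\lambda$, and $\NN$ is the union of the closed irreducible sets $Z_\lambda$, by the Hilbert--Mumford criterion. Recall also that vectors in $V^T$ have closed orbits, so that $V^T\cap\NN=\{0\}$.

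\begin{definition}
We say that $\lambda\in\liea^+$ is \emph{rigid\/} if the following hold.
\begin{itemize}
\item[(a)] $Z_\lambda$ is an irreducible component of $\NN$, and $p$ is birational.
\item[(b)] If $h\in\GL(V)$ preserves $Z_\lambda$, then the birational self-map $p\inv hp$ of $X_\lambda$ is an isomorphism in codimension one.
\item[(c)] Every $B$-stable linear subspace of $Z_\lambda$ has dimension at most $\dim V_\lambda$. If $\lambda'\in\liea^+$ and $Z_{\lambda'}=Z_\lambda$, then $V_{\lambda'}=V_\lambda$.
\end{itemize}
We say that $\lambda$ \emph{cuts\/} a simple factor $S$ of $G$ if, for every irreducible submodule $W\subset V$ on which $S$ acts nontrivially, $W_\lambda$ is not $S$-stable.
\end{definition}

We will show that, for rich $V$, every simple factor is cut by a rigid $\lambda$.

\begin{lemma}\label{lem:bruhat}
Let $E$ and $E'$ be $B$-stable subspaces of $V$. Then $E\cap BwE'=B(E\cap wE')$, and this set has dimension at most $\dim(E\cap wE')+\ell(w)$. If $E\subset GE'$, then it is dense in $E$ for some $w$.
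\end{lemma}

\begin{proof}
The equality is clear. The space $E\cap wE'$ is stable under $B\cap wBw\inv$, which has codimension $\ell(w)$ in $B$. The last assertion follows from the Bruhat decomposition.
\end{proof}

The next proof uses a determinant of the kind that occurs in the work of Belkale and Kumar \cite{BK06}.

\begin{lemma}\label{lem:det}
Assume (R1). If $\lambda$, $\lambda'\in\liea^+$ and $w\neq1$, then $B(V_\lambda\cap wV_{\lambda'})$ is not dense in $V_\lambda$.
\end{lemma}

\begin{proof}
Set $F=V_\lambda\cap wV_{\lambda'}$, and let $I$ be the set of the $\ell(w)$ positive roots $\beta$ with $w\inv\beta<0$. Suppose that $BF$ is dense. By generic smoothness there is a $v\in F$ with $\lie bv+F=V_\lambda$. Since $B\cap wBw\inv$ preserves $F$, the map
$$
\delta_v\colon\bigoplus_{\beta\in I}\lieg_\beta\to V_\lambda/F,\qquad \xi\mapsto\xi v+F,
$$
is onto. By (R1), every $\beta\in I$ is a weight of $V_\lambda/F$. Hence the source and target of $\delta_v$ are isomorphic $T$-modules. Then $v\mapsto\det\delta_v$ is a nonzero $T$-invariant polynomial on $F$, homogeneous of degree $\ell(w)>0$. This is impossible, because $\lambda$ is positive on all weights of $F$.
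\end{proof}

\begin{proposition}\label{prop:R1}
Assume (R1). If $\lambda\in\liea^+$ and $V_\lambda$ is maximal among the spaces $V_{\lambda'}$, $\lambda'\in\liea^+$, then $\lambda$ is rigid. Every simple factor of $G$ is cut by such a $\lambda$.
\end{proposition}

\begin{proof}
Suppose that $Z_{\lambda_1}\subset Z_{\lambda_2}$, where $\lambda_1$, $\lambda_2\in\liea^+$. Lemmas \ref{lem:bruhat} and \ref{lem:det} show that $V_{\lambda_1}\subset V_{\lambda_2}$. Hence $Z_\lambda$ is a component, and the second part of (c) holds. By Lemma \ref{lem:det}, a general $v\in V_\lambda$ lies in $gV_\lambda$ only for $g\in B$. Thus $p$ is birational and we have (a).

Let $E\subset Z_\lambda$ be a $B$-stable subspace. For a positive root $\beta$, a nonzero element of $\lieg_\beta$ maps $E\cap V(-\beta)$ injectively to $E\cap V^T=(0)$. So $E$ has no negative root among its weights. For every $w$, the space $wV_\lambda$ has $\ell(w)$ negative roots among its weights. Therefore $\dim(E\cap wV_\lambda)\leq\dim V_\lambda-\ell(w)$, and Lemma \ref{lem:bruhat} gives $\dim E\leq\dim V_\lambda$. We have (c).

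To prove (b) we first show that the canonical bundle
$$
K_{X_\lambda}=q^*(K_{G/B}\otimes\det\VV^*)
$$
is generated by global sections. It suffices to check that $K_{G/B}\otimes\det\VV^*$ has nonnegative degree on the Schubert line of each simple root $\alpha$. On this line $K_{G/B}$ has degree $-2$. The degree of $\det\VV^*$ is $\sum\pair\mu{\alpha^\vee}$, summed over the weights of $V_\lambda$ with multiplicities. Decompose $V$ into irreducible modules for $\lie t+\lieg_\alpha+\lieg_{-\alpha}$. A summand of dimension $d$ meets $V_\lambda$ in its $k$ highest weight spaces, for some $k$, and contributes $k(d-k)\geq0$. By (R1) some summand has weights $j\alpha,\dots,-j\alpha$ with $j\geq1$, and it contributes $j(j+1)\geq2$. This proves the claim.

We now use the standard argument comparing two minimal models (cf.\ \cite[\S3.8]{KM98}). Let $\phi=p\inv hp$. Since $p$ is proper, $\phi$ and $\phi\inv$ are defined outside sets of codimension at least two. Hence pullback by $\phi$ is a bijection of $H^0(X_\lambda,K_{X_\lambda})$. At a point where $\phi$ is defined but not \'etale, all pullbacks of top degree forms vanish. By the claim there is no such point. So $\phi$ is an open immersion on its domain, and the same holds for $\phi\inv$. We have (b).

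Let $S$ be a simple factor. Write $\rho^\vee=\rho_S^\vee+\rho_*^\vee$, where $\rho^\vee$ and $\rho_S^\vee$ are the half sums of the positive coroots of $G$ and $S$. Let $\lambda_0=\rho_S^\vee+\delta\rho_*^\vee$. For small $\delta>0$ we have $V_{\lambda_0}\supset V_{\rho_S^\vee}$. Choose a maximal $V_\lambda\supset V_{\lambda_0}$. If $S$ acts nontrivially on an irreducible submodule $W$, then $W_\lambda$ contains all highest weight vectors for $S$ in $W$. These generate $W$ as an $S$-module, so $W_\lambda$ is not $S$-stable.
\end{proof}

\begin{proposition}\label{prop:R2}
There is a constant $r(G)$, depending only on the root system, such that if (R2) holds, then every simple factor of $G$ is cut by a rigid $\lambda$.
\end{proposition}

\begin{proof}
It is enough to find a constant for one simple factor $S$. Let $\Omega$ be the finite set of dominant weights which are nonzero on $S$ and whose component on each simple factor is zero, minuscule or the highest short root. Every irreducible $G$-module on which $S$ acts nontrivially has a weight in $\Omega$. Let $w_S$ be the longest element of the Weyl group of $S$. Let $\lambda_0$ be the unit vector in the direction of $\rho_S^\vee+\delta\rho_*^\vee$. If $\delta>0$ is small, then there is an $\epsilon>0$ such that every unit vector $\lambda$ with $|\lambda-\lambda_0|<\epsilon$ satisfies
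\begin{enumerate}
\item $\lambda\in\liea^+$, and $|\lambda-w\lambda|\geq\epsilon$ for $w\neq1$;
\item $\pair\omega\lambda>0>\pair{w_S\omega}\lambda$ for all $\omega\in\Omega$.
\end{enumerate}
By (2), every such $\lambda$ cuts $S$, whatever $V$ is.

Let $\lambda_1$, $\lambda_2$ be unit vectors with $|\lambda_1-\lambda_2|\geq\epsilon$. The region $\pair\mu{\lambda_1}>0>\pair\mu{\lambda_2}$ contains the open ball of radius $t\epsilon/2$ about $t(\lambda_1-\lambda_2)/|\lambda_1-\lambda_2|$, for all $t>0$. So we can choose $r(G)$, independent of the $\lambda_i$, such that every coset of the root lattice has more than $2n$ points of norm at most $r(G)$ in this region. The weights of $W_0$ are all the points of one such coset in its weight polytope. Thus (R2) implies that
\begin{equation}\label{eq:far}
\dim V_{\lambda_1}/(V_{\lambda_1}\cap V_{\lambda_2})>2n\qquad\text{if }|\lambda_1|=|\lambda_2|=1,\ |\lambda_1-\lambda_2|\geq\epsilon.
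\end{equation}

Let $Z_\lambda$ be a component of $\NN$ containing $V_{\lambda_0}$, where $\lambda\in\liea^+$ is a unit vector. By Lemma \ref{lem:bruhat} and \eqref{eq:far}, $|\lambda_0-w\lambda|<\epsilon$ for some $w$. Then $w\lambda\in\liea^+$, so $w=1$ and $\lambda$ satisfies (1) and (2). It remains to show that $\lambda$ is rigid.

For $w\neq1$ the space $V_\lambda\cap wV_\lambda$ has codimension greater than $2n$ in $V_\lambda$. So $B(V_\lambda\cap wV_\lambda)$ has codimension greater than $n\geq1$. Hence, outside a subset of $X_\lambda$ of codimension at least two, every point is an entire fiber of $p$. It follows that $p$ is birational and that the map from $X_\lambda$ to the normalization of $Z_\lambda$ is an isomorphism in codimension one. This gives (a) and (b).

Let $E\subset Z_\lambda$ be a $B$-stable subspace with $\dim E\geq\dim V_\lambda$. Choose $w$ such that $B(E\cap wV_\lambda)$ is dense in $E$. The set of $gB$ with $\dim E/(E\cap gV_\lambda)\leq n$ is closed and $B$-stable. It contains $wB$, hence it contains the base point. Therefore
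$$
\dim(V_\lambda\cap wV_\lambda)\geq\dim E-2n\geq\dim V_\lambda-2n.
$$
So $w=1$, and $E=V_\lambda$. If $Z_{\lambda'}=Z_\lambda$, then $\dim V_{\lambda'}\geq\dim Z_\lambda-n=\dim V_\lambda$, and we may take $E=V_{\lambda'}$. We have (c).
\end{proof}

\section{Groups preserving the set $\NN$}

Let $G_\ad$ be the adjoint group of $G$. By Demazure \cite{Dem77}, $G_\ad$ is a normal subgroup of finite index in $\Aut(G/B)$.

\begin{proposition}\label{prop:flags}
Let $\lambda$ be rigid, and let $K$ be the closed subgroup of $H^0$ preserving each of the spaces $gV_\lambda$, $g\in G$. Then $K$ is normal in $H^0$, $H^0=GK$ and $G\cap K$ is finite. In particular, $H_u\subset K$.
\end{proposition}

\begin{proof}
The connected group $H^0$ preserves the component $Z_\lambda$. Each $h\in H^0$ gives a self-map $\phi_h=p\inv hp$ of $X_\lambda$ which is an isomorphism in codimension one and commutes with scalar multiplication. Hence $H^0$ acts on the lattice $\Pic X_\lambda=\Pic(G/B)$. As an abstract group $H^0$ is generated by divisible subgroups, so it has no nontrivial finite quotient. The groups $\GL_k(\Z)$ are residually finite. Thus the action on $\Pic X_\lambda$ is trivial.

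Let $\LL$ be a very ample line bundle on $G/B$, and choose an isomorphism $\phi_h^*q^*\LL\simeq q^*\LL$. It is unique up to a constant, since the invertible functions on $X_\lambda$ are constant. It is therefore $\C^*$-equivariant up to a character. So $\phi_h$ induces a homogeneous linear bijection of the graded space
$$
H^0(X_\lambda,q^*\LL)=\bigoplus_{d\geq0}H^0(G/B,\LL\otimes S^d\VV^*).
$$
Such a bijection preserves the lowest piece $H^0(G/B,\LL)$, which is the linear system defining $q$. Hence $q\circ\phi_h=\sigma(h)\circ q$ for a unique $\sigma(h)\in\Aut(G/B)$.

The map $\sigma$ is a homomorphism of abstract groups. Since $H^0$ has no nontrivial finite quotient, $\sigma$ takes values in $G_\ad$. On $G$ it is the natural isogeny. We have $h\VV_x=\VV_{\sigma(h)x}$ for general $x\in G/B$, hence for all $x$. As $p$ is birational, the fibers $\VV_x$ are distinct subspaces of $V$. So $K$ is the kernel of $\sigma$, and the first assertions follow. Finally, $H^0/K$ is semisimple, so $H_u\subset K$.
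\end{proof}

We will use Mostow's theorem \cite{Mos56}: a reductive subgroup of a linear algebraic group lies in a Levi subgroup, and any two Levi subgroups are conjugate under the unipotent radical.

\begin{theorem}\label{thm:levi}
Let $V$ be rich. Then $GC$ is the only Levi subgroup of $H^0$ containing $G$.
\end{theorem}

\begin{proof}
Let $L$ be a Levi subgroup of $H^0$ containing $G$. It suffices to show that $G$ is normal in $L$. Indeed, $L$ then lies in the connected reductive subgroup $GC$ of $H^0$, and so equals it.

Let $S$ be a simple factor of $G$. Choose a rigid $\lambda$ which cuts $S$, and let $K$ be as in Proposition \ref{prop:flags}. The Lie algebra of $L$ is a sum of ideals $\lie l_1\oplus\lie l_2$, where $\lie l_2$ is the Lie algebra of $K\cap L$ and where $\lieg$ projects isomorphically onto $\lie l_1$. If $\lie s$ projects to zero in $\lie l_2$, then $\lie s$ is an ideal of $\lie l_1$, and $S$ is normal in $L$.

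Suppose that it does not. Then $V$ has an irreducible $L$-summand $A\otimes M$, where $A$ is an irreducible $\lie l_1$-module, $M$ is an irreducible $\lie l_2$-module, and the projection of $\lie s$ acts nontrivially on $M$. Regard $A$ and $M$ as $\lieg$-modules through the two projections. Since $\lie l_2$ preserves $V_\lambda$, we have $(A\otimes M)_\lambda=A'\otimes M$ for a subspace $A'\subset A$. This $A'$ is a sum of weight spaces, and for any weights $\mu$ of $A$ and $\nu$ of $M$,
$$
A(\mu)\subset A'\iff\pair{\mu+\nu}\lambda>0.
$$
Let $\alpha$ be any root of $S$. Since $\lie s$ acts faithfully on $M$, there is a $\nu$ such that $\nu$ and $\nu-\alpha$ are weights of $M$. As $\mu+\nu=(\mu+\alpha)+(\nu-\alpha)$, the inclusion $A(\mu)\subset A'$ implies $A(\mu+\alpha)\subset A'$ for every weight $\mu$ of $A$. Hence $A'$ and $(A\otimes M)_\lambda$ are $\lie s$-stable. But $S$ acts nontrivially on some irreducible $G$-submodule $W$ of $A\otimes M$, and $W_\lambda=W\cap(A\otimes M)_\lambda$ is $S$-stable. This contradicts the choice of $\lambda$.
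\end{proof}

\section{Equal null cones}

In the next theorem nothing is assumed about the weights of $G'$.

\begin{theorem}\label{thm:equal}
Let $V$ be a rich $G$-module.
\begin{enumerate}
\item If $G'\subset\GL(V)$ is connected reductive and $\NN_{G'}=\NN_G$ as sets, then $G'=uGu\inv$ for some $u\in H_u$.
\item $H=N(G)\ltimes H_u$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (2), apply (1) to $hGh\inv$, $h\in H$, and note that the reductive group $N(G)$ meets $H_u$ trivially. For (1), observe that $G'\subset H^0$. By Theorem \ref{thm:levi} we may conjugate by $H_u$ and assume that $G'\subset GC$. We must show that $G'=G$.

If (R1) holds, let $V_0$ be the submodule generated by $V^T$. Otherwise let $V_0$ be the isotypic component of $W_0$. In both cases $V_0$ is rich and is a sum of isotypic components of $V$. Moreover, no nonzero submodule of $V_0$ lies in $\NN$. In the first case this holds since $V^T\cap\NN=\{0\}$. In the second it follows from property (c) for the rich module $W_0$.

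\smallskip
\noindent\emph{Step 1: $G'\cap C$ is finite.} Let $C_1=(G'\cap C)^0$, a normal subgroup of $G'$. Write $G'=G''C_1$, where $G''$ is connected reductive and commutes with $C_1$. For a cocharacter $\tau$ of $C_1$, the sum of the positive weight spaces of $\tau$ is a $G$-submodule contained in $\NN_{G'}=\NN$. It follows that $C_1$ acts trivially on $V_0$.

Suppose that $C_1$ is nontrivial. Choose $\tau$ such that the sum $W$ of its positive weight spaces is nonzero. Then $W$ lies in the $G$-stable complement of $V_0$. Let $v\in\NN\cap V_0$. Since $G'v=G''v$, some cocharacter $\eta$ of $G''$ drives $v$ to $0$. For large $k$ the cocharacter $\eta\tau^k$ of $G'$ drives all of $v+W$ to $0$. Hence $v+W\subset\NN$.

Now let $\lambda$ be rigid for the module $V_0$, and take $v$ general in $(V_0)_\lambda$. Suppose that $v+x\in gV_{\lambda'}$, where $x\in W$, $g\in G$ and $\lambda'\in\liea^+$. Projecting to $V_0$ we get $v\in g(V_0)_{\lambda'}$. Since $v$ is general and $G(V_0)_\lambda$ is a component of $\NN\cap V_0$, we have $G(V_0)_{\lambda'}=G(V_0)_\lambda$. By (c), $(V_0)_{\lambda'}=(V_0)_\lambda$, and then $g\in B$ by (a). Thus $v+W$ lies in the union of the finitely many spaces $V_{\lambda'}$. So $W$ lies in one of them, which is impossible.

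\smallskip
\noindent\emph{Step 2: the map $G'\to GC/C=G_\ad$ is an isogeny.} Its kernel is finite by Step 1. Let $\lambda$ be rigid for $V$, and let $n'$ be the number of positive roots of $G'$. By the Hilbert--Mumford criterion for $G'$, the component $Z_\lambda$ has the form $G'E$, where $E$ is the sum of the positive weight spaces of a cocharacter of $G'$. The space $E$ is stable under the parabolic subgroups of $G'$ and of $GC$ defined by this cocharacter. In particular it is stable under a Borel subgroup of $G$. By (a) and (c),
$$
n+\dim V_\lambda=\dim Z_\lambda\leq n'+\dim E\leq n'+\dim V_\lambda.
$$
So $n'\geq n$. The image of $G'$ is then a reductive subgroup of $G_\ad$ containing a maximal unipotent subgroup, hence it is $G_\ad$.

\smallskip
\noindent\emph{Step 3: $V$ is a rich $G'$-module.} By Step 2, $\lieg'\subset\lieg\oplus\lie c$ is the graph of a homomorphism $\theta\colon\lieg\to\lie c$. Identify $\lieg'$ with $\lieg$. Suppose that (R1) holds. The Cartan subalgebra of $\lieg'$ corresponding to $\lie t$ acts on $V^T$ through $\theta$. A weight vector of nonzero weight would lie in $V^T\cap\NN_{G'}=\{0\}$. So $\theta(\lie t)$ annihilates $V^T$, hence $V_0$, and therefore $\theta(\lieg)$ annihilates $V_0$. Thus (R1) holds for $G'$. In the other case $V_0\simeq W_0\otimes M$ as a $\lieg'$-module, for some module $M$. The Cartan product of $W_0$ with an irreducible summand of $M$ has a weight polytope containing that of $W_0$. Thus (R2) holds for $G'$.

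\smallskip
By Theorem \ref{thm:levi} for $G'$, the group $G'$ is normal in the Levi subgroup $GC$. Hence $\lieg'\supset[\lieg,\lieg']=\lieg$, and $G'=G$.
\end{proof}

\begin{corollary}\label{cor:germ}
Let $V$ be rich with $V^G=(0)$. Let $G'\subset\GL(V')$ be connected reductive with $(V')^{G'}=(0)$. If the reduced analytic germs $(\NN_G,0)$ and $(\NN_{G'},0)$ are isomorphic, then there is a linear isomorphism $V\to V'$ carrying $G$ onto $G'$.
\end{corollary}

\begin{proof}
A nontrivial irreducible module is spanned by its unstable vectors, so the two null cones span $V$ and $V'$. These spaces are therefore the Zariski tangent spaces of the germs, and the null cones are the tangent cones. The differential of an isomorphism of germs is thus a linear isomorphism $V\to V'$ carrying $\NN_G$ onto $\NN_{G'}$. Now apply Theorem \ref{thm:equal}.
\end{proof}

\section{The unipotent radical}

\begin{theorem}\label{thm:radical}
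Assume (R1) and that $V^G=(0)$. Then $H=N(G)$ in each of the following cases.
\begin{enumerate}
\item $G$ is of adjoint type.
\item $V$ is self-dual, and it does not have two non-isomorphic irreducible submodules on which $G$ acts through the same simple factor of rank one.
\end{enumerate}
\end{theorem}

\begin{proof}
We have to show that the Lie algebra $\lieh_u$ of $H_u$ is zero. Let $\Lambda$ be the set of Weyl group conjugates of the $\lambda\in\liea^+$ with $V_\lambda$ maximal. By Propositions \ref{prop:R1} and \ref{prop:flags}, $\lieh_u$ preserves $V_\lambda$ for all $\lambda\in\Lambda$.

Suppose that $\lieh_u\neq0$, and take a lowest weight vector of the $G$-module $\lieh_u$. Its weight $\nu$ is nonzero, since $\lieh_u\cap\lie c=0$. Decompose $V$ into irreducible modules, and let $e\colon W_1\to W_2$ be a nonzero block of this vector. The irreducible $GC$-submodules of $V$ are the isotypic components, so a composition series of the $H^0$-module $V$ consists of sums of isotypic components. As $\lieh_u$ acts trivially on the composition factors, $W_1\not\simeq W_2$. Let $M\subset\Hom(W_1,W_2)$ be the irreducible $G$-module generated by $e$. Then
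\begin{equation}\label{eq:pres}
M\,(W_1)_\lambda\subset(W_2)_\lambda\qquad\text{for all }\lambda\in\Lambda.
\end{equation}
Let $P$ be the set of weights $\mu$ with $eW_1(\mu)\neq0$. Since $e$ commutes with the negative root vectors, we have:
\begin{itemize}
\item[$(*)$] The highest weight $\mu_1$ of $W_1$ is in $P$. If $\mu\in P$ and $\mu+\nu$ is not the lowest weight of $W_2$, then $\mu-\alpha\in P$ for some simple root $\alpha$.
\end{itemize}

Assume (2). Then $\Lambda$ contains every $\lambda$ which is orthogonal to no nonzero weight of $V$. By \eqref{eq:pres}, $\mu+\nu$ is a positive multiple of $\mu$ for all nonzero $\mu\in P$. In particular, all elements of $P$ are multiples of $\nu$. Since $\mu_1\neq0$, the weight $\mu_1+\nu$ is dominant and nonzero, so it is not a lowest weight. By $(*)$, $\mu_1$ and $\nu$ are proportional to a simple root. A simple root which is proportional to a nonzero dominant weight belongs to a simple factor of rank one. So $G$ acts through this factor on $W_1$ and on $M$, hence also on $W_2$. This contradicts (2).

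Assume (1). Write $G=G'\times G''$, where $G'$ is the product of the simple factors on which $\nu$ is nonzero. Then $e$ commutes with $G''$. So we may write $W_i=W_i'\otimes W''$ and $e=e'\otimes1$, where the $W_i'$ are irreducible $G'$-modules and $W''$ is an irreducible $G''$-module. There are two cases.

Suppose that $W_1'$ is nontrivial. Fix $\lambda\in\Lambda\cap\liea^+$, and define $P'$ for $e'$ as $P$ was defined for $e$. Since $0$ is a weight of $W''$, \eqref{eq:pres} shows that $\pair{\mu+\nu}\lambda>0$ whenever $\mu\in P'$ and $\pair\mu\lambda>0$. The highest weight of $W_1'$ is such a $\mu$. Choose one with $\pair\mu\lambda$ minimal. Then $\mu+\nu$ is not the lowest weight of $W_2'$. By $(*)$ for $e'$, we have $\mu-\alpha\in P'$ for a simple root $\alpha$ of $G'$. Now $-\nu$ is dominant, lies in the root lattice and is nonzero on each factor of $G'$. So it contains each simple root of $G'$ with coefficient at least $1$. Hence $\pair{\mu-\alpha}\lambda\geq\pair{\mu+\nu}\lambda>0$, contrary to minimality.

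Suppose that $W_1'$ is trivial. Then $W''$ and $W_2'\simeq M$ are nontrivial, and $M$ consists of all the maps $x\mapsto y\otimes x$, $y\in W_2'$. A nontrivial irreducible module of an adjoint group has a pair of opposite roots among its weights. Let $\pm\gamma'$ and $\pm\gamma''$ be such pairs for $W_2'$ and $W''$. Then $\gamma''$ and $-\gamma'-\gamma''$ are linearly independent weights of $V$. So there is a $\lambda\in\Lambda$ which is positive on both. But $M$ maps $W_1(\gamma'')$ nontrivially to $W_2(\gamma'+\gamma'')$, contrary to \eqref{eq:pres}.
\end{proof}

The stabilizer of the ideal $R^G_+R$ lies between $N(G)$ and $H$. In the cases above it is therefore equal to $N(G)$, and in particular reductive; compare \cite[Conjecture 4.7]{Sch08}.

\begin{corollary}
Let $G\subset\GL(V)$ be simply laced and of adjoint type, with $V^G=(0)$. Then $H=N(G)$.
\end{corollary}

\begin{proof}
If a simple factor $S$ acts nontrivially on an irreducible $G$-module, then all roots of $S$ are weights of that module. So (R1) holds.
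\end{proof}

The case $m=1$ of the next corollary is due to Botta, Pierce and Watkins \cite{BPW83} for $\lie{sl}_k$ and to Schwarz \cite[\S6]{Sch08} in general.

\begin{corollary}
Let $\lieg$ be semisimple with $s$ simple ideals, and let $V$ be the sum of $m$ copies of $\lieg$. Then $H=\GL(m)^s\Aut(\lieg)$. In particular, the invertible linear maps of $(\lie{sl}_k)^m$ which preserve the set of simultaneously strictly triangularizable tuples are generated by $\GL(m)$, simultaneous conjugation and simultaneous transposition.
\end{corollary}

\begin{proof}
We have $H=N(G)$. An element of $N(G)$ induces an automorphism of $\lieg$, and so it differs from an element of $\Aut(\lieg)$ by an element of $C=\GL(m)^s$.
\end{proof}

\section{The other fibers}

We no longer assume that $V$ is rich. As in \cite{Sch08}, let $G_0\subset\GL(V)$ be the group fixing every element of $R^G$. For a fiber $F$ of $\pi$, let $I_F\subset R$ be the ideal generated by the invariants vanishing on $F$, and let $G_F\subset\GL(V)$ be the stabilizer of $I_F$. We use the following two results.
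\begin{itemize}
\item If $G$ and $L$ are reductive subgroups of a connected reductive group $G'$, then the union of the closed $G$-orbits is dense in $G'/L$ \cite{Lun72}.
\item If $G\subset G'\subset\GL(V)$ are reductive, $G'$ is connected, and the two quotient maps have a fiber in common as sets, then $R^G=R^{G'}$ \cite[Theorem 2.1]{Sch08}.
\end{itemize}
The factorization $G'=GL$ below is also the starting point of \cite{Sch12}, where it is analyzed by means of Onishchik's tables. Here a homotopy group suffices.

\begin{theorem}\label{thm:fiber}
Let $V$ be irreducible and let $F\neq\NN$ be a fiber of $\pi$. Then $(G_F)^0=(G_0)^0$.
\end{theorem}

\begin{proof}
Set $G'=(G_F)^0$. It contains $(G_0)^0$, and we have to show that $R^{G'}=R^G$. Since $G'$ acts irreducibly, it is reductive and its center consists of scalars. As $0\notin F$, this center is finite. So $G'$ is semisimple.

We claim that $\pi_3(G'/G)\otimes\Q=0$. Write $V=V_1\otimes\dots\otimes V_s$ according to the simple factors $G_i'$ of $G'$. A tensor product of two nontrivial irreducible modules of a simple Lie algebra is reducible. So each simple ideal of $\lieg$ acts nontrivially on exactly one $V_i$. Each $V_i$ is an irreducible $\lieg$-module of dimension at least two. Thus every $G_i'$ contains a simple factor of $G$ (cf.\ \cite{Dyn52}). An inclusion of simple groups induces an isomorphism on $\pi_3\otimes\Q$, so $\pi_3(G)\otimes\Q\to\pi_3(G')\otimes\Q$ is onto. Since $\pi_2(G)=0$, the claim follows.

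Let $O=G'v$ be a closed $G'$-orbit in $F$. The isotropy group $L=G'_v$ is reductive. There is only one closed $G$-orbit in $F$, so Luna's theorem shows that $O=Gv$. Hence $G'=GL$ and $G'/G\simeq L/(G\cap L)$.

Let $\lie m_v\subset R$ be the maximal ideal of $v$. The finite dimensional $L$-module $M=I_F/\lie m_vI_F$ is spanned by images of $G$-invariants, so $G\cap L$ acts trivially on it. Let $A$ be the image of $L$ in $\GL(M)$. We obtain a fiber bundle $G'/G\simeq L/(G\cap L)\to A$ whose fibers have finitely many components. The space $G'/G$ is connected with finite fundamental group. Hence so is $A$, and being reductive, $A$ is semisimple. The map $\pi_3(L)\otimes\Q\to\pi_3(A)\otimes\Q$ is onto, and it factors through $\pi_3(G'/G)\otimes\Q=0$. Thus $A$ is trivial.

It follows that $I_F\otimes_R\C[O]$ is the module of sections of a trivial homogeneous vector bundle on $O$, so it is generated by $G'$-invariant elements. Lift these to $f_1,\dots,f_k\in I_F\cap R^{G'}$. By Nakayama's lemma the $f_i$ generate $I_F$ near each point of $O$. Let $F'\supset F$ be the fiber of $V\to\quot V{G'}$ containing $O$. The $f_i$ vanish on $F'$, so the closure of $F'\setminus F$ does not meet $O$. But every nonempty closed $G'$-stable subset of $F'$ contains $O$. Hence $F'=F$, and $R^G=R^{G'}$.
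\end{proof}

\begin{corollary}
Let $V$ be irreducible. If $h\in\GL(V)$ carries a fiber $F\neq\NN$ of $\pi$ onto a fiber of $\pi$, as schemes, then $h$ preserves $R^G$.
\end{corollary}

\begin{proof}
Neither fiber contains $0$, so $h$ normalizes $(G_0)^0$. The ring of invariants of this group is $R^G$.
\end{proof}

\section{Examples and a conjecture}

\begin{example}
The groups $\mathsf G_2\subset\SO(7)$ have the same invariants on $\C^7$. So Theorem \ref{thm:equal} fails if in (R1) we only require the short roots to be weights.
\end{example}

\begin{example}
Let $G=\SL_2$ and let $V=S^2(\C^2)\oplus\C^2$, as in \cite[Example 4.6]{Sch08}. Then $V$ is self-dual and satisfies (R1). The null cone consists of the pairs $(ax^2,bx)$ with $x\in\C^2$ and $a$, $b\in\C$. It is preserved by the maps $(f,y)\mapsto(f,y+\partial_\xi f)$, $\xi\in(\C^2)^*$, which do not normalize $G$ for $\xi\neq0$. So the exception in Theorem \ref{thm:radical}(2) is needed.
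\end{example}

\begin{example}
Let $\C^*$ act on $\C^3$ with weights $(1,1,-1)$ or $(1,1,-2)$. The two null cones are equal as sets. One quotient is a plane and the other is a quadric cone. So for connected reductive groups in general, the set $\NN$ does not even determine the quotient.
\end{example}

For semisimple groups we know no example of the last kind. Theorem \ref{thm:levi} proves the following statement for rich modules, but we have not been able to prove it in general.

\begin{conjecture}\label{conj}
Let $G\subset\GL(V)$ be connected semisimple. Then $R^G$ is stable under every connected reductive subgroup of $H$ which contains $G$.
\end{conjecture}

\end{document}
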